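\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\p}{\partial}
\newcommand{\omg}{\omega}
\DeclareMathOperator{\dom}{dom}
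\DeclareMathOperator{\dv}{div}

\title[The MIT bag model on a cone by deformation]
{Self-adjointness for the MIT bag model on a cone\\
by deformation to the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cassano and Lotoreichik that the
massless Dirac operator with MIT bag boundary conditions on a convex circular
cone in $\dR^3$ is essentially self-adjoint, and that its closure is defined on
the $H^1$-functions satisfying these conditions. The cone is opened to a
half-space, where the problem is solved by reflection, and an integration by
parts shows that solvability is preserved along the way. The proof needs no
separation of variables, no special functions and no boundary regularity
theory. As complements, we improve the constant in the accompanying Hardy-type
inequality and extend the theorem to non-convex circular cones, as its authors
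conjectured.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the massless Dirac operator $\sfD_\omg$ on the circular cone
\[
  \cC_\omg:=\big\{x\in\dR^3\colon x_3>\cot\omg\,(x_1^2+x_2^2)^{1/2}\big\},
  \qquad \omg\in(0,\pi),
\]
subject to the boundary conditions of the MIT bag model of quark
confinement~\cite{CJJTW74}. The operator is initially defined on smooth
functions that vanish near the vertex and near infinity. Cassano and
Lotoreichik~\cite[Thm.~2.3]{CL22} proved that for $\omg<\pi/2$ it is
essentially self-adjoint, and that the domain of its closure consists of all
$H^1$-functions satisfying the boundary conditions. Our purpose is to prove
this theorem in a simpler way.

Self-adjointness on the $H^1$-domain is known for compact $C^2$-boundaries
\cite{OV18,BHM20}, and it fails on non-convex planar sectors~\cite{LO18}. For
compact Lipschitz boundaries one has self-adjointness on a domain contained in
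$H^{1/2}$; see~\cite{BKMP26} and the literature cited there. The proof
in~\cite{CL22} decomposes $\sfD_\omg$ into Dirac operators on the half-line. It
requires the extension theory of singular Dirac systems, the eigenfunctions of
the spin-orbit operator in terms of Ferrers functions, and a bound on the
spectral gap of that operator. The closest later work is due to
Pankrashkin~\cite{P26}, who established self-adjointness on the $H^1$-domain
for all bounded convex domains. He takes the theorem for smooth domains as an
input, approximates a convex domain by smooth convex ones, and passes to the
limit in the boundary conditions by compactness. A separate approximation
argument gives essential self-adjointness for piecewise smooth boundaries.
That method reaches much rougher boundaries than ours, but it needs an
additional localisation to apply to an unbounded cone.

We use the half-aperture $\omg$ as a deformation parameter. An explicit change
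of variables and an explicit matrix factor turn the operators $\cD\pm\ii$ on
the cones, where $\cD$ is the Dirac expression, into norm-continuous families
of bounded operators between two fixed spaces on the half-space. For
$\omg\le\pi/2$ these operators are bounded below, because the mean curvature of
the boundary is non-negative. For $\omg=\pi/2$ they are surjective, by
reflection. Hence they are surjective for all $\omg\le\pi/2$, and the theorem
follows. We never have to study the domain of the adjoint. In particular, the
theorem for smooth domains is not used, and neither is any result
of~\cite{CL22} or~\cite{P26}.

Several ingredients are borrowed. The curvature identity of
Lemma~\ref{lem:curv} is well known, see~\cite{HMZ01,ALR17}, and it is also the
source of the $H^1$-bound in~\cite{P26}, which follows Grisvard's treatment of
the Laplacian on convex domains~\cite[Chap.~3]{G85}. The reflection across the
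boundary of the half-space appears in~\cite{ALR20}. The method of continuity
is classical~\cite[Thm.~5.2]{GT01}. Changes of variables near a corner are
used for planar Dirac operators in~\cite{PV21}, and moving a family of boundary
conditions to a fixed space is a familiar device in index theory; see, for
instance,~\cite[Sec.~4]{WXY26}. Our contribution is to combine these tools
through the deformation of Section~\ref{sec:deform}. We prove each of the
lemmas that we need.

In Section~\ref{sec:main} we define the operator and state the results.
Section~\ref{sec:pre} collects three preliminary lemmas, and
Section~\ref{sec:deform} completes the proof of the main theorem.
Section~\ref{sec:hardy}, which is not needed for that proof, treats Hardy-type
inequalities and non-convex cones.

\section{Setting and the main results}\label{sec:main}

\subsection{Definition of the operator}

Let $\alpha_1,\alpha_2,\alpha_3,\beta\in\dC^{4\times4}$ be the Dirac matrices.
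They are Hermitian, anti-commute pairwise and square to the identity. We set
\[
  \cD:=-\ii\,\alpha\cdot\nabla,\qquad
  B(a):=-\ii\beta(\alpha\cdot a),\quad a\in\dR^3.
\]
The matrix $B(a)$ is Hermitian and linear in $a$, and
\begin{equation}\label{eq:algebra}
  B(a)^2=|a|^2,\qquad
  B(a)(\alpha\cdot a)=-(\alpha\cdot a)B(a),\qquad
  B(a)(\alpha\cdot b)=(\alpha\cdot b)B(a)\quad\text{for } b\perp a.
\end{equation}
We denote by $e_1,e_2,e_3$ the standard basis of $\dR^3$, and by
$e_r,e_\theta,e_\phi$ the orthonormal frame of the spherical coordinates
$(r,\theta,\phi)$. The boundary of $\cC_\omg$ is $\{\theta=\omg\}$, with outer
unit normal
\[
  \nu_\omg=e_\theta=(\cos\omg\cos\phi,\cos\omg\sin\phi,-\sin\omg).
\]
The MIT bag boundary condition $u+\ii\beta(\alpha\cdot\nu_\omg)u=0$ reads
\begin{equation}\label{eq:bc}
  u=B(\nu_\omg)u\quad\text{on }\p\cC_\omg.
\end{equation}

All function spaces consist of $\dC^4$-valued functions, and $(\cdot,\cdot)$
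and $\|\cdot\|$ denote the inner product and the norm in $L^2(\cC_\omg)$. The
operators $\sfD_\omg\subset\sfT_\omg$ in $L^2(\cC_\omg)$ act as $\cD$ on the
domains
\begin{align*}
  \dom\sfD_\omg&:=\big\{u|_{\cC_\omg}\colon
    u\in C_0^\infty(\dR^3\setminus\{0\}),\ u\text{ satisfies \eqref{eq:bc}}\big\},\\
  \dom\sfT_\omg=\cV_\omg&:=\big\{u\in H^1(\cC_\omg)\colon
    \text{the trace of $u$ in $H^{1/2}(\p\cC_\omg)$ satisfies \eqref{eq:bc}}\big\}.
\end{align*}
We equip $\cV_\omg$ with the $H^1$-norm, in which it is complete. For
$u,v\in\cV_\omg$, Green's formula gives
\begin{equation}\label{eq:green}
  (\cD u,v)-(u,\cD v)
  =-\ii\int_{\p\cC_\omg}\langle(\alpha\cdot\nu_\omg)u,v\rangle_{\dC^4}\,\dd\sigma=0,
\end{equation}
because $\alpha\cdot\nu_\omg$ interchanges the two orthogonal eigenspaces of
$B(\nu_\omg)$. Thus $\sfT_\omg$ is symmetric.

\subsection{Main results}

The main theorem is~\cite[Thm.~2.3]{CL22}, with the half-space included.

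\begin{thm}\label{thm:main}
Let $\omg\in(0,\pi/2]$. Then $\sfD_\omg$ is essentially self-adjoint and
\[
  \dom\overline{\sfD_\omg}=\big\{u\in H^1(\cC_\omg;\dC^4)\colon
  u|_{\p\cC_\omg}+\ii\beta(\alpha\cdot\nu_\omg)u|_{\p\cC_\omg}=0\big\}.
\]
\end{thm}

Its proof occupies Sections~\ref{sec:pre} and~\ref{sec:deform}. The orthogonal
decomposition~\cite[Thm.~2.1]{CL22}, on which the original proof rests, is
bypassed and is not reproved here.

Convexity enters only through the estimate $\|\nabla u\|\le\|\cD u\|$. Any
constant in this estimate would do, and this leads to the following statement.
It was conjectured on numerical grounds in~\cite[Rem.~2.4]{CL22} and, to our
knowledge, has not been proved before.

\begin{thm}\label{thm:nonconvex}
The conclusions of Theorem~\ref{thm:main} also hold for $\omg\in(\pi/2,\pi)$.
\end{thm}

Finally, we recover the Hardy-type inequality of~\cite[Prop.~2.11]{CL22} with
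a larger constant.

\begin{prop}\label{prop:hardy}
Let $\omg\in(0,\pi/2)$. Then
\[
  \|\cD u\|^2\ge h_\omg^2\,\|u/r\|^2\quad\text{for all }u\in\dom\sfD_\omg,
  \qquad\text{where}\quad
  h_\omg:=\frac{\sqrt{1+2\cos\omg}}{2\sin\omg}>\frac{\pi}{4\omg}.
\]
\end{prop}

\begin{remark}
In~\cite[Thm.~2.10]{CL22}, stability of (essential) self-adjointness under
Hermitian potentials of size $O(1/r)$ is deduced from the Hardy-type inequality
by the theorems of Kato--Rellich and W\"ust. The same deduction now applies
with $h_\omg$ in place of the threshold $\pi/(4\omg)$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

We use the following textbook facts on Sobolev spaces. Bi-Lipschitz changes of
variables preserve $L^2$, $H^1$ and traces. The space
$C_0^\infty(\dR^3\setminus\{0\})$ is dense in $H^1(\dR^3)$. Lastly, Hardy's
inequality along the rays from the origin gives
\begin{equation}\label{eq:hardy0}
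  \|u/r\|\le2\|\nabla u\|,\qquad u\in H^1(\cC_\omg).
\end{equation}

\subsection{The method of continuity}

An operator $\sfL$ between Banach spaces is \emph{bounded below} if
$\|\sfL v\|\ge c\|v\|$ for some $c>0$ and all $v$.

\begin{lem}\label{lem:cont}
Let $(\sfL_t)_{t\in I}$ be a norm-continuous family of bounded operators
between two Banach spaces, indexed by an interval $I$. If each $\sfL_t$ is
bounded below and one of them is surjective, then all of them are surjective.
\end{lem}

\begin{proof}
The set of $t$ for which $\sfL_t$ is invertible is non-empty and open in $I$.
Let $t\in I$ lie in its closure, and let $\|\sfL_tv\|\ge c\|v\|$ for all $v$.
Choose $s$ such that $\sfL_s$ is invertible and $\|\sfL_s-\sfL_t\|<c/2$. Then
$\|\sfL_s^{-1}\|\le2/c$, so $\sfL_t$ is invertible by the Neumann series. Hence
the set is also closed, and it equals $I$.
\end{proof}

\subsection{The operator on the half-space}

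We write $\dR^3_+:=\cC_{\pi/2}$ and $B_0:=B(-e_3)$. The boundary condition
on $\p\dR^3_+$ is then $u=B_0u$.

\begin{lem}\label{lem:half}
The maps $\cD\pm\ii\colon\cV_{\pi/2}\to L^2(\dR^3_+)$ are surjective, and
$\dom\sfD_{\pi/2}$ is dense in $\cV_{\pi/2}$.
\end{lem}

\begin{proof}
The reflection $(\sfR u)(y):=B_0u(y_1,y_2,-y_3)$ is a unitary involution in
$L^2(\dR^3)$ and in $H^1(\dR^3)$. By~\eqref{eq:algebra} it commutes with $\cD$.
If $u\in H^1(\dR^3)$ and $\sfR u=u$, then $u|_{\dR^3_+}\in\cV_{\pi/2}$.

Extend a given $f\in L^2(\dR^3_+)$ to $\dR^3$ so that $\sfR f=f$. Since
$(\alpha\cdot\xi\pm\ii)^{-1}=(\alpha\cdot\xi\mp\ii)/(1+|\xi|^2)$, the Fourier
transform yields a unique $u\in H^1(\dR^3)$ with $(\cD\pm\ii)u=f$. By
uniqueness $\sfR u=u$, which proves surjectivity.

Next, extend a given $v\in\cV_{\pi/2}$ so that $\sfR v=v$. The traces from the
two sides agree by the boundary condition, so $v\in H^1(\dR^3)$. Take
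$v_n\in C_0^\infty(\dR^3\setminus\{0\})$ with $v_n\to v$ in $H^1(\dR^3)$. The
restrictions of $\frac12(v_n+\sfR v_n)$ to $\dR^3_+$ lie in $\dom\sfD_{\pi/2}$
and converge to $v$ in $H^1(\dR^3_+)$.
\end{proof}

\subsection{The curvature identity}

\begin{lem}\label{lem:curv}
For all $\omg\in(0,\pi)$ and $u\in\dom\sfD_\omg$,
\begin{equation}\label{eq:curv}
  \|\cD u\|^2=\|\nabla u\|^2
  +\frac{\cot\omg}{2}\int_{\p\cC_\omg}\frac{|u|^2}{r}\,\dd\sigma.
\end{equation}
\end{lem}

\begin{proof}
Write $\nu=\nu_\omg$. Since $\sum_{j\ne k}\alpha_j\alpha_k\p_j\p_k=0$, we have
\[
  |\cD u|^2-|\nabla u|^2
  =\sum_{j\ne k}\langle\alpha_j\alpha_k\p_ku,\p_ju\rangle
  =\sum_{j\ne k}\p_j\langle\alpha_j\alpha_k\p_ku,u\rangle.
\]
On the boundary,
$\sum_{j\ne k}\nu_j\alpha_j\alpha_k\p_k
=(\alpha\cdot\nu)(\alpha\cdot\nabla)-\p_\nu=\sum_\tau M_\tau\p_\tau$, where
$\tau$ runs over the tangent vectors $e_r,e_\phi$ and
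$M_\tau:=(\alpha\cdot\nu)(\alpha\cdot\tau)$. The divergence theorem gives
\[
  \|\cD u\|^2-\|\nabla u\|^2
  =\sum_\tau\int_{\p\cC_\omg}\langle M_\tau\p_\tau u,u\rangle\,\dd\sigma.
\]
Differentiating~\eqref{eq:bc} along $\tau$ yields
$(1-B(\nu))\p_\tau u=B(\p_\tau\nu)u$. As $M_\tau$ anti-commutes with $B(\nu)$
and $B(\nu)u=u$, it follows that
\[
  2\langle M_\tau\p_\tau u,u\rangle
  =\langle M_\tau(1-B(\nu))\p_\tau u,u\rangle
  =\langle M_\tau B(\p_\tau\nu)u,u\rangle.
\]
For $\tau=e_r$ we have $\p_\tau\nu=0$. For $\tau=e_\phi$ we have
$\p_\tau\nu=r^{-1}\cot\omg\;\tau$ and $M_\tau B(\tau)=B(\nu)$, so the
right-hand side equals $r^{-1}\cot\omg\,|u|^2$.
\end{proof}

\section{Deformation of \texorpdfstring{$\sfD_\omg$}{the operator} to the half-space}
\label{sec:deform}

In this section we move all the cones, together with their boundary
conditions, to $\dR^3_+$ and prove Theorem~\ref{thm:main}. For
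$\omg\in(0,\pi)$ define
\[
  \Phi_\omg(y):=\big(y_1\sin\omg,\ y_2\sin\omg,\ y_3+|y|\cos\omg\big),
  \qquad y\in\dR^3.
\]
Up to a rescaling of the first two coordinates, $\Phi_\omg$ is the identity
plus the strict contraction $y\mapsto|y|\cos\omg\;e_3$. It is therefore a
bi-Lipschitz bijection of $\dR^3$ and a smooth diffeomorphism of
$\dR^3\setminus\{0\}$. It maps $\p\dR^3_+$ onto $\p\cC_\omg$ and its last
component increases with $y_3$, so $\Phi_\omg(\dR^3_+)=\cC_\omg$.

For $y\ne0$ put
\[
  n_\omg(y):=\Big(\frac{y_1}{|y|}\cos\omg,\ \frac{y_2}{|y|}\cos\omg,\ -\sin\omg\Big),
  \qquad G_\omg(y):=B(n_\omg(y))+B_0.
\]
By~\eqref{eq:algebra}, $G_\omg^2=|n_\omg-e_3|^2\ge1$. Hence $G_\omg$ is
invertible, and $G_\omg^{\pm1}$ are smooth and homogeneous of degree zero on
$\dR^3\setminus\{0\}$. On $\p\dR^3_+\setminus\{0\}$ the vector $n_\omg$ equals
the unit normal $\nu_\omg\circ\Phi_\omg$, and therefore
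\begin{equation}\label{eq:intertwine}
  B(\nu_\omg\circ\Phi_\omg)\,G_\omg=1+B(n_\omg)B_0=G_\omg B_0
  \qquad\text{on }\p\dR^3_+\setminus\{0\}.
\end{equation}
For a function $v$ on $\dR^3_+$ we set
\[
  \sfJ_\omg v:=(G_\omg v)\circ\Phi_\omg^{-1},\qquad
  \sfL_\omg^\pm v:=\big((\cD\pm\ii)\sfJ_\omg v\big)\circ\Phi_\omg.
\]

\begin{lem}\label{lem:deform}
\leavevmode
\begin{itemize}
\item[(i)] For each $\omg\in(0,\pi)$, the map $\sfJ_\omg$ is an isomorphism of
$\cV_{\pi/2}$ onto $\cV_\omg$, and it maps $\dom\sfD_{\pi/2}$ onto
$\dom\sfD_\omg$.
\item[(ii)] The operators $\sfL_\omg^\pm\colon\cV_{\pi/2}\to L^2(\dR^3_+)$ are
bounded and norm-continuous in $\omg\in(0,\pi)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By homogeneity, $G_\omg^{\pm1}$ and $|y|\,\nabla G_\omg^{\pm1}$ are bounded.
In view of~\eqref{eq:hardy0}, multiplication by $G_\omg$ is an automorphism of
$H^1(\dR^3_+)$. Hence $\sfJ_\omg$ is an isomorphism of $H^1(\dR^3_+)$ onto
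$H^1(\cC_\omg)$. The formula defining $\sfJ_\omg$ also gives a bijection of
$C_0^\infty(\dR^3\setminus\{0\})$. By~\eqref{eq:intertwine}, $\sfJ_\omg v$
satisfies~\eqref{eq:bc} if and only if $v=B_0v$ on $\p\dR^3_+$.

(ii) Let $\Phi_\omg'$ be the Jacobian matrix of $\Phi_\omg$, and put
$A_{\omg,k}:=-\ii\sum_j\big((\Phi_\omg')^{-1}\big)_{kj}\alpha_j$. By the chain
rule,
\[
  \sfL_\omg^\pm v=\sum_{k=1}^3\big[A_{\omg,k}G_\omg\big]\p_kv
  +\Big[\sum_{k=1}^3A_{\omg,k}\,|y|\,\p_kG_\omg\Big]\frac{v}{|y|}
  \pm\ii\big[G_\omg\big]v.
\]
Each coefficient in square brackets is homogeneous of degree zero in $y$ and
jointly continuous in $(\omg,y)\in(0,\pi)\times\dS^2$. It is thus bounded, and
continuous in $\omg$ for the supremum norm. The maps sending $v$ to $\p_kv$, to
$v/|y|$ and to $v$ do not depend on $\omg$, and they are bounded from
$H^1(\dR^3_+)$ to $L^2(\dR^3_+)$ by~\eqref{eq:hardy0}.
\end{proof}

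\begin{prop}\label{prop:criterion}
Let $I\subset(0,\pi)$ be an interval containing $\pi/2$. Assume that for each
$\omg\in I$ there is a constant $C_\omg$ such that
\begin{equation}\label{eq:apriori}
  \|\nabla u\|\le C_\omg\|\cD u\|\qquad\text{for all }u\in\dom\sfD_\omg.
\end{equation}
Then, for each $\omg\in I$, the operator $\sfT_\omg$ is self-adjoint and
$\overline{\sfD_\omg}=\sfT_\omg$.
\end{prop}

\begin{proof}
Let $\omg\in I$. By Lemmas~\ref{lem:half} and~\ref{lem:deform}\,(i),
$\dom\sfD_\omg$ is dense in $\cV_\omg$. So~\eqref{eq:apriori} extends to
$\cV_\omg$. Since $\sfT_\omg$ is symmetric,
$\|(\cD\pm\ii)u\|^2=\|\cD u\|^2+\|u\|^2$ for $u\in\cV_\omg$. Hence the maps
\begin{equation}\label{eq:maps}
  \cD\pm\ii\colon\cV_\omg\to L^2(\cC_\omg)
\end{equation}
are bounded below. For $\omg=\pi/2$ they are surjective by
Lemma~\ref{lem:half}. They differ from $\sfL_\omg^\pm$ only by composition with
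isomorphisms. Lemmas~\ref{lem:deform}\,(ii) and~\ref{lem:cont} now show that
$\sfL_\omg^\pm$, and with them the maps~\eqref{eq:maps}, are surjective for all
$\omg\in I$. Thus the symmetric operator $\sfT_\omg$ is self-adjoint, and in
particular closed. The $H^1$-norm dominates the graph norm, so the density of
$\dom\sfD_\omg$ in $\cV_\omg$ gives $\overline{\sfD_\omg}=\sfT_\omg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\omg\in(0,\pi/2]$ we have $\cot\omg\ge0$, so Lemma~\ref{lem:curv}
gives~\eqref{eq:apriori} with $C_\omg=1$. Apply
Proposition~\ref{prop:criterion} with $I=(0,\pi/2]$.
\end{proof}

\section{Hardy-type inequalities and non-convex cones}\label{sec:hardy}

In this section we prove the two complementary results. For convex cones we
apply the standard vector-field proof of Hardy's inequality, with a field
chosen to produce the boundary term in~\eqref{eq:curv}.

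\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
Write $c:=\cos\omg$ and consider the vector field
\[
  X:=\frac1{2r}\Big(e_r+\frac{c}{1-c}\tan\frac\theta2\;e_\theta\Big),
\]
which is smooth on $\overline{\cC_\omg}\setminus\{0\}$. It satisfies
$X\cdot\nu_\omg=\cot\omg/(2r)$ on $\p\cC_\omg$, while in $\cC_\omg$
\[
  \dv X=\frac1{2(1-c)r^2},\qquad |X|^2\le\frac1{4r^2\sin^2\omg},
  \qquad\text{so that}\quad \dv X-|X|^2\ge\frac{h_\omg^2}{r^2}.
\]
Expanding the square, integrating by parts and using~\eqref{eq:curv}, we get
\[
  0\le\sum_{j=1}^3\|\p_ju+X_ju\|^2
  =\|\cD u\|^2-\int_{\cC_\omg}\big(\dv X-|X|^2\big)|u|^2\,\dd x
  \le\|\cD u\|^2-h_\omg^2\|u/r\|^2.
\]
To compare the constants we use the classical inequality
$\omg\ge3\sin\omg/(2+c)$. (The difference of its two sides vanishes at
$\omg=0$ and has derivative $(1-c)^2/(2+c)^2$.) It gives
\[
  \frac{\dd}{\dd\omg}\log(\omg h_\omg)
  =\frac1\omg-\frac{1+c+c^2}{(1+2c)\sin\omg}
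  \le-\frac{(1-c)^2}{3(1+2c)\sin\omg}<0.
\]
So $\omg h_\omg$ decreases strictly on $(0,\pi/2]$ to the value $\pi/4$.
\end{proof}

For non-convex cones the boundary term in~\eqref{eq:curv} is negative. We
control it by a Hardy-type inequality whose weight vanishes only on the plane
$x_3=0$. This inequality holds because the angular momentum of a spinor about
the axis is a half-integer.

\begin{lem}\label{lem:weighted}
For all $\omg\in(0,\pi)$ and $u\in\dom\sfD_\omg$,
\begin{equation}\label{eq:weighted}
  \|r^{-1}\cos\theta\;u\|^2\le4\,\|\cD u\|\,\|u/r\|.
\end{equation}
\end{lem}

\begin{proof}
Let $Q_t$ be the rotation by the angle $t$ about the $x_3$-axis, and put
$S_t:=\exp(\frac t2\alpha_1\alpha_2)$. The matrix $S_t$ is unitary, commutes
with $\beta$, and satisfies $(\alpha\cdot a)S_t=S_t(\alpha\cdot Q_ta)$.
Therefore the unitary group $(\sfU_tu)(x):=S_tu(Q_tx)$ preserves
$\dom\sfD_\omg$ and commutes with $\cD$ and with multiplication by functions
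of $r$ and $\theta$. Since $\sfU_{2\pi}=-1$, we can expand $u=\sum_mu_m$, where
\[
  u_m:=\frac1{2\pi}\int_0^{2\pi}e^{-\ii mt}\,\sfU_tu\,\dd t\in\dom\sfD_\omg,
  \qquad m\in\dZ+\tfrac12.
\]
By Parseval's identity, the square of each of the three norms
in~\eqref{eq:weighted} is additive over this expansion. By the Cauchy--Schwarz
inequality it is thus enough to treat $u=u_m$. In this case
$\sfU_tu=e^{\ii mt}u$, that is,
$(\p_\phi+\frac12\alpha_1\alpha_2)u=\ii mu$.

Put $A:=\alpha\cdot e_\phi$. As $A\,\p_\phi A=\alpha_1\alpha_2$, we have, away
from the axis,
\[
  \cD(Au)+A\cD u=\frac{-\ii}{r\sin\theta}\big(2\p_\phi+\alpha_1\alpha_2\big)u
  =\frac{2m}{r\sin\theta}\,u.
\]
For the Hermitian matrix $M:=A/r$ it follows that
\[
  \cD(Mu)+M\cD u
  =\frac1{r^2}\Big(\frac{2m}{\sin\theta}+\ii(\alpha\cdot e_r)A\Big)u.
\]
By~\eqref{eq:algebra}, $Mu$ satisfies~\eqref{eq:bc}. This function is bounded,
and it is smooth off the axis with integrable gradient.
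Formula~\eqref{eq:green} remains valid for the pair $Mu$, $u$, because removing
a tube of radius $\varepsilon$ around the axis produces a boundary term of size
$O(\varepsilon)$. Hence
\[
  2\operatorname{Re}(\cD u,Mu)
  =\int_{\cC_\omg}\frac1{r^2}\Big(\frac{2m}{\sin\theta}|u|^2
  +\langle\ii(\alpha\cdot e_r)Au,u\rangle\Big)\dd x.
\]
The matrices $A$ and $\ii(\alpha\cdot e_r)A$ are unitary, and $2|m|\ge1$.
Consequently
\[
  2\|\cD u\|\,\|u/r\|
  \ge\int_{\cC_\omg}\Big(\frac1{\sin\theta}-1\Big)\frac{|u|^2}{r^2}\,\dd x.
\]
It remains to note that
$1/\sin\theta-1\ge1-\sin\theta\ge\frac12\cos^2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
Let $\omg\in(\pi/2,\pi)$ and $u\in\dom\sfD_\omg$. The vector field
$Y:=-x_3^2r^{-3}e_3$ satisfies
\[
  |Y|\le\frac{|\cos\theta|}{r},\qquad |\dv Y|\le\frac{2|\cos\theta|}{r^2},
  \qquad Y\cdot\nu_\omg=\frac{\cos^2\omg\,\sin\omg}{r}\quad\text{on }\p\cC_\omg.
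\]
The divergence theorem for $|u|^2Y$, followed by~\eqref{eq:weighted}
and~\eqref{eq:hardy0}, gives
\[
  \cos^2\omg\,\sin\omg\int_{\p\cC_\omg}\frac{|u|^2}{r}\,\dd\sigma
  \le2\,\|r^{-1}\cos\theta\;u\|\big(\|u/r\|+\|\nabla u\|\big)
  \le12\sqrt2\,\|\cD u\|^{1/2}\|\nabla u\|^{3/2}.
\]
Inserting this into~\eqref{eq:curv} we obtain
\[
  \|\nabla u\|^2\le\|\cD u\|^2
  +\frac{6\sqrt2}{|\cos\omg|\sin^2\omg}\,\|\cD u\|^{1/2}\|\nabla u\|^{3/2},
\]
and Young's inequality yields~\eqref{eq:apriori}. Since~\eqref{eq:apriori} is
already known for $\omg\le\pi/2$, Proposition~\ref{prop:criterion} applies with
$I=(0,\pi)$.
\end{proof}

\end{document}
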